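\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand{\done}{\hfill$\Box$\vspace{.1in}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{Bank-Laine functions with zeros on finitely many rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a Bank-Laine function whose coefficient function is transcendental of finite order. Suppose that all but finitely many zeros of $E$ lie on $q$ rays from the origin, each of which contains infinitely many of them. Then either $E$ belongs to an explicit elementary family, or the rays are equally spaced, $E$ is symmetric in each of them, and the zeros have exponent of convergence $q(k+1/2)$ for a positive integer $k$. Every pair $(q,k)$ occurs.
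\end{abstract}

\section{Introduction}

Write $\rho(f)$ for the order of an entire function $f$ and $\lambda(f)$ for the exponent of convergence of its zeros. Put $f^*(z)=\overline{f(\bar z)}$, and call $f$ real if $f=f^*$.

An entire function $E$ is a Bank-Laine function if $E'=\pm1$ at every zero of $E$. Equivalently \cite{BL1,BL2}, $E$ is the product of two solutions $f_1,f_2$, with Wronskian $1$, of an equation
\begin{equation}\label{de}
y''+A(z)y=0
\end{equation}
with $A$ entire. The coefficient $A$ and the locally univalent quotient $U=f_2/f_1$ satisfy
\begin{equation}\label{bl}
4A=-2\left(\frac{E'}E\right)'-\left(\frac{E'}E\right)^2-\frac1{E^2},\qquad \frac{U'}U=\frac1E,\qquad S_U=2A,
\end{equation}
where $S_U$ is the Schwarzian derivative.

Bergweiler and Eremenko \cite{BE1} constructed Bank-Laine functions of every order in $[1,\infty)$. Langley \cite{L2,L3} found that the situation is different when the zeros are real.

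\begin{thm}[\cite{L3}]\label{thmL}
If a real Bank-Laine function $E$ of finite order has only real zeros, and infinitely many of each sign, then either $A$ is constant or $\lambda(E)\ge3$.
\end{thm}

Bergweiler, Eremenko and Rempe then determined the possible orders.

\begin{thm}[\cite{BER}]\label{thmBER}
Let $E$ be a real Bank-Laine function of finite order with infinitely many zeros, all real, and let $A$ be non-constant. Then $\lambda(E)=\rho(E)=\rho(A)$. For some $k\in\N=\{1,2,\ldots\}$, this number is $k+1/2$ if the zeros are bounded above or below, and $2k+1$ otherwise. Every $k$ occurs in both cases.
\end{thm}

For zeros on an arbitrary finite system of rays, it is shown in \cite{BER} that $E$ has finite order if $A$ does. The present paper treats this general setting. The proofs of Theorems \ref{thmL} and \ref{thmBER} rely on the symmetry $E=E^*$, whereas here no symmetry is assumed: it is part of the conclusion.

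For $a\ne0$ the function $E(az)/a$ is again a Bank-Laine function, so that one of the rays may be taken to be the positive axis. Call $E$ \textit{symmetric} in the ray $\arg z=\theta$ if $e^{-i\theta}E(e^{i\theta}z)$ is real. For $\tau=\cot\omega$, where $0<\omega<\pi$, set
\begin{equation}\label{s}
s_\tau(\zeta)=\frac{\sin\zeta\,\sin(\zeta+\omega)}{\sin\omega}
=\frac{i-\tau}4\,e^{-2i\zeta}(1-e^{2i\zeta})(1-e^{2i(\zeta+\omega)}).
\end{equation}

\begin{thm}\label{main}
Let $E$ be a Bank-Laine function whose coefficient $A$ is transcendental of finite order. Suppose that all but finitely many zeros of $E$ lie on $q\ge1$ rays from the origin, one of them the positive real axis, and that each ray contains infinitely many zeros. Then one of the following holds.\\
(i) $q=2$ and
$$E(z)=\eta^{-1}e^{iQ(z)}s_\tau(\eta z+\beta),$$
where $\eta>0$, $\beta,\tau\in\R$, and $Q$ is a non-constant real polynomial taking values in $\pi\Z$ at the zeros of $E$.\\
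(ii) The rays are $\arg z=2\pi j/q$, the function $E$ is symmetric in each of them, and
$$\lambda(E)=\rho(E)=\rho(A)=q\left(k+\tfrac12\right)\quad\hbox{for some }k\in\N.$$
Moreover, there is a real polynomial $P$ of degree $2k+1$, with positive leading coefficient, such that
\begin{equation}\label{asy}
\log|E(z)|=\im P(z^{q/2})+O(\log|z|)
\end{equation}
as $z\to\infty$ in closed subsectors of $0<\arg z<2\pi/q$, and $U^{-1}$ has exactly $q(k+1)$ singularities over $\C\setminus\{0\}$.
\end{thm}

\begin{thm}\label{ex}
Case (ii) occurs for all $q,k\in\N$.
\end{thm}

Thus the bound $3$ in Theorem \ref{thmL} is the case $q=2$ of the sharp bound $3q/2$, and two rays can carry the zeros only if they form a line.

Theorem \ref{main} gives new information even for the real axis. It permits finitely many non-real zeros, and it shows that the only non-real examples are those in (i), such as the function $\pi^{-1}e^{2\pi iz^2}\sin\pi z$ noted in \cite{L3}. It was known \cite{L2,BER} that a Bank-Laine function of finite order with only real zeros is a real one multiplied by a factor $e^{iQ}$; the theorem identifies the real functions which admit such a factor.

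Neither hypothesis on $A$ can be dropped. Without a growth restriction the zeros may be prescribed freely \cite{Sh2}. Also, the product ${\rm Ai}(e^{2\pi i/3}z){\rm Ai}(e^{-2\pi i/3}z)$ of two solutions of Airy's equation has its zeros on $\arg z=\pm\pi/3$.

The proof studies subharmonic limits at P\'olya peaks, a method used for radially distributed values in \cite{BE2}. The condition $E'=\pm1$ splits into a condition on the modulus, which controls these limits, and an arithmetic condition on the argument. The latter is exploited by taking finite differences, as in P\'olya's work on integer-valued functions \cite{Po}.

\section{Preliminaries}

In this section and the next, $E$ satisfies the hypotheses of Theorem \ref{main}, its $q$ rays are called \textit{zero rays}, and $\rho=\rho(E)$. The letters $c,C$ denote positive constants, and subsequences are taken without change of notation. Standard facts on Nevanlinna theory and on sequences of subharmonic functions may be found in \cite{GO,Ho}.

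\begin{prop}\label{known}
(A) $1\le\rho<\infty$.\\
(B) $U$ has infinite order, and $U^{-1}$ has finitely many singularities over $\C\setminus\{0\}$, all logarithmic.\\
(C) These singularities correspond bijectively to the singularities over $\infty$ of the inverse of $E(z)/z$.
\end{prop}
For (A) see \cite{Ro,Sh1} and \cite[Theorem 1.1]{BER}; for (B) see \cite{L1} and \cite[Section 1 and Proposition 2.1]{L3}. Part (C), which refers to transcendental singularities, is \cite[Proposition 3.2]{BER}.
\vspace{.1in}

A zero ray under discussion will always be rotated onto the positive axis. In a sector $S=\{|\arg z|<\delta,\ |z|>r_0\}$ the function $E/E^*$ then has no zeros or poles. Localising a remark in \cite{L2}, write
\begin{equation}\label{Rh}
E=Re^{ih},\qquad E^*=Re^{-ih},\qquad R=R^*,\qquad h=h^*\qquad\hbox{on }S.
\end{equation}
At each zero of $E$ in $S$ we have $h\in\pi\Z$ and $R'=\pm1$. Hence
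\begin{equation}\label{B}
4B=-2(R'/R)'-(R'/R)^2-1/R^2
\end{equation}
defines an analytic function $B$ on $S$, and $R$ is a product of two real solutions of $y''+By=0$. In particular, $R$ has at most two zeros on any interval where $B<0$.

Since $R^2=EE^*$, both $B$ and $h'$ are meromorphic in the plane. Since $\rho<\infty$, the function $E'/E$ has polynomial growth on closed sectors containing no zero ray. Further, $h=O(|z|^C)$ and $R'/R=O(|z|^C/|\im z|)$ on $S$, if $\delta$ is small.

Call a zero ray \textit{regular} if
$$E(x)=o(x)\quad\hbox{and}\quad \int_x^{2x}\big|\log|E(t)|\big|\,dt=O(x\log x)\quad\hbox{as }x\to+\infty.$$
The first lemma develops a path lifting argument from \cite[Section 3]{L3}.

\begin{lem}\label{end}
If $E$ is real, there exist $\tau\in\R$ and a real, univalent, zero-free function $\phi$ on $\re\zeta>0$, increasing to $+\infty$ on the positive axis, such that $E\circ\phi=\phi's_\tau$. Every zero ray in which $E$ is symmetric is regular.
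\end{lem}
\textit{Proof.} Take $U$ real and increasing on $\R$, with positive poles $x_n\to\infty$, and let $H^+$ be the upper half-plane. Continue the branch of $U^{-1}$ sending $\infty$ to $x_n$ down the vertical lines of $H^+$. It cannot extend to all of $H^+$, since $U$ is not injective on the component of $U^{-1}(H^+)$ adjoining $\R$ from above. So some vertical half-line, ending at $\alpha_n\in H^+$, lifts to a path $\gamma_n$ from $x_n$ to infinity in $H^+$. These paths are disjoint. By Proposition \ref{known}(B), infinitely many of them enter the same logarithmic singularity, over $\alpha$ say.

Set $e^{2i\zeta}=(U-\alpha)/(U-\bar\alpha)$. Two such paths $\gamma_n,\gamma_m$, the segment $[x_n,x_m]$, and an arc in the tract on which $\im\zeta$ is a large constant, bound a Jordan domain. Its four interior angles are $\pi/2$, because the tails of the paths lie outside it. On each side $\arg(\zeta'(z)\,dz)$ is constant, so $\arg\zeta'$ has net change $0$ around the boundary. As $\zeta'$ has no zeros, it has no poles in the domain, which is therefore mapped conformally onto a rectangle.

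Let $m$ and the height of the rectangle tend to infinity, and reflect in $\R$. After a translation, the inverse map $\phi$ is defined on $\re\zeta>0$ and $U\circ\phi$ is a constant multiple of $\sin\zeta/\sin(\zeta+\omega)$. This gives $E\circ\phi=\phi's_\tau$.

As $\xi\to+\infty$, Koebe's theorems show that $\phi'/\phi$ and $\phi''/\phi'$ are $O(1/\xi)$, while $\xi=O(\phi(\xi)^C)$ since $\rho<\infty$. Regularity follows.
\done

\begin{lem}\label{lim}
Let $D$ be a disc or a (possibly truncated) sector, symmetric in $\R$. Let $R_k=R_k^*$ be analytic on each compact subset of $D$ for large $k$, with only real zeros, at which $R_k'=\pm1$. Define $B_k$ as in (\ref{B}). Suppose that $M_k\to\infty$ and $M_k^{-1}\log|R_k|\to v$ in $L^1_{loc}(D)$, where $v\not\equiv0$ is subharmonic. Write $v_z=\partial v/\partial z$.\\
(a) $v\ge0$ at every limit point of zeros of the $R_k$.\\
(b) If $v\ge0$ on a disc about $x_0\in\R$, then $B_k/M_k^2$ converges uniformly near $x_0$, to an analytic extension of $-v_z^2$. This remains true, with no sign condition, if instead $M_k^{-1}\log|R_k|-c_k\to v$ with constants $c_k\to+\infty$.\\
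(c) $v_z^2$ extends analytically to $D$.\\
(d) If $v$ is not harmonic, then $v_z^2<0$ at some real $x_0$. For any such $x_0$, on a disc $\Delta$ about $x_0$ depending only on $v$ and $x_0$,
$$v=2|\im g|+v(x_0),\qquad R_k=\frac{s_{\tau_k}(g_k)}{g_k'},\qquad B_k=g_k'^2+\tfrac12S_{g_k},$$
where $g,g_k$ are real and univalent, $g'(x_0)>0$ and $g_k'/M_k\to g'$.
\end{lem}
\textit{Proof.} If $v(x)<0$ then $R_k$ and $R_k'$ tend to $0$ near $x$, which proves (a).

On a small disc about a real point write $z=x+iy$ and
$$\log|R_k|=\sum_n\log|z-x_{n}|+M_kH_k,\qquad v=\int\log|z-t|\,d\mu(t)+H.$$
Here there are $O(M_k)$ zeros $x_n$, and the harmonic functions $H_k\to H$ are even in $y$. Thus $R_k'/R_k=O(M_k/|y|)$ and $(R_k'/R_k)'=O(M_k/y^2)$.

To prove (b), note that $v\ge c|y|$ near $x_0$, by Hopf's lemma. Fix a real $x_1$ near $x_0$ and a small $y_0>0$. We claim that there are real $a_k\to x_1$ with
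\begin{equation}\label{bar}
|R_k(a_k+iy)|\ge|y|\quad\hbox{for }|y|\le y_0.
\end{equation}
If zeros do not accumulate at $x_1$, then $v$ is harmonic and positive there and this is clear. Otherwise let $a_k$ be a zero. Since $|R_k'(a_k)|=1$,
$$F_k(y):=\log\left|\frac{R_k(a_k+iy)}y\right|=\frac12\sum_{x_n\ne a_k}\log\left(1+\frac{y^2}{(a_k-x_n)^2}\right)+O(M_ky^2).$$
As $t^{-1}\log(1+t)$ decreases, for $|y|\le y_0$ and large $k$ we get
$$F_k(y)/y^2\ge F_k(y_0)/y_0^2-CM_k\ge M_k(c/2y_0-C)>0,$$
which is (\ref{bar}).

Take such points $a_k<x_0<b_k$. By (\ref{B}), $(z-a_k)^2(z-b_k)^2B_k=O(M_k^2)$ on the boundary of $[a_k,b_k]\times[-y_0,y_0]$, and hence inside. Off the axis $B_k/M_k^2\to-v_z^2$, so Vitali's theorem gives (b). When $c_k\to+\infty$, choose $a_k,b_k$ at which $M_k^{-1}\log|R_k|\to+\infty$. Then (\ref{bar}) follows from $\log|R_k(x+iy)|\ge\log|R_k(x)|-CM_ky^2$.

For (c), let $K$ be the support of $\mu$, and call the complementary intervals gaps. By (a), $v\ge0$ on $K$, so $\mu$ has no atoms. Let $C_0$ bound the second derivatives of $H$, and let $J$ be the open set of real $x$ with $\int(x-t)^{-2}d\mu(t)>C_0$. Near any $x_0\in J$, differentiation shows that $v$ increases with $|y|$ and is concave along gaps. Since $v$ is continuous on the closure of a gap, $v\ge0$ on each gap with both ends near $x_0$. Hence (b) shows that $v_z^2$ is analytic at $x_0$, unless $x_0$ is an end of a gap.

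If $x_0\in J$ is an end of a gap, the same argument shows that the singularity of $v_z^2$ is isolated. It is at worst a pole, because $v_z=O(1/|y|)$. At a pole $|v_x|$ would tend to infinity in the gap, and concavity would give $v>0$ in the gap near $x_0$. Then $v\ge0$ near $x_0$, and (b) excludes the pole. So $v_z^2$ is analytic at all points of $J$.

For $x\notin J$, the Cauchy-Schwarz inequality bounds $v_z(x+iy)$ uniformly, and $v_y(x+iy)=O(y)$. Apply the Phragm\'en-Lindel\"of principle to the rectangles $J'\times(-y_0,y_0)$, where $J'$ is a component of $J$. This is permissible since $v_z^2=O(y^{-2})$ implies $v_z^2=O(|z-a|^{-2})$ at an end $a$ of $J'$. It follows that $v_z^2$ is locally bounded. Its imaginary part $-v_xv_y/2$ has vertical limit $0$ at every real point, and reflection proves (c).

If $v_z^2\ge0$ on the axis, then $v_y$ vanishes there and $v$ is harmonic. If $v_z^2(x_0)<0$, take $g'=(-v_z^2)^{1/2}$. Then $v$ has the stated form and $v(x_0)\ge0$, so $B_k/M_k^2\to g'^2$ by (b). The Liouville-Green approximation \cite[Chapter 6]{Ol} gives, on a fixed disc, a solution of $y''+B_ky=0$ with $y'/y=iM_k(g'+o(1))$. Put $e^{2ig_k}=y/y^*$. The real solutions are the real multiples of $g_k'^{-1/2}\sin(g_k+\omega)$, $\omega\in\R$, and (d) follows on adding a real constant to $g_k$.
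\done

Parts (a) and (b) have the following consequence.
\begin{quote}
$(*)$ If $v$ is a non-zero real multiple of $\re z^\sigma$, with $\sigma>0$, then on any compact interval of the positive axis, for large $k$, either $R_k\ne0$ or $B_k<0$. In particular, $r^{-\sigma}\log|R(rz)|$ cannot have such a limit as $r\to\infty$, because $R$ has infinitely many zeros.
\end{quote}

\begin{lem}\label{arith}
In Lemma \ref{lim}(d), let $h_k=h_k^*$ be analytic on $\Delta$, with $|h_k'|\le M_k^C$ and with $h_k\in\pi\Z$ at the zeros of $R_k$. Then there are real polynomials $P_k$, with $P_k(\pi\Z)\subseteq\pi\Z$, such that
$$h_k=P_k(g_k)+O(e^{-cM_k})$$
on a smaller disc about $x_0$. This disc and $c$ depend only on $v$ and $x_0$. If $P_k$ has degree $d\ge1$, then $M_k^d=O(\sup_\Delta|h_k'|)$.
\end{lem}
\textit{Proof.} Subtract multiples of $\pi$ to make $g_k(x_0)$ and $h_k(x_0)$ bounded. Then $f=h_k\circ g_k^{-1}$ is analytic on a disc $|\zeta|<3aM_k$, with $a>0$ fixed. For $j\ge1$ its $j$th differences on $\pi\Z\cap[-aM_k,aM_k]$ lie in $\pi\Z$, and by Cauchy's estimate they are $O(M_k^{-j}\sup|h_k'|)$. So they vanish for $j>C$, and $f$ agrees at these points with a polynomial $P_k$ as described. Now $f-P_k$ is bounded by a power of $M_k$ and has at least $aM_k/2$ zeros in $|\zeta|\le aM_k$. Dividing by the corresponding Blaschke product gives the estimate.
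\done

Next let $\Sigma$ be either $\C$, with $\kappa=1$, or a sector $0<\arg z<\pi/\kappa\le2\pi$ bounded by regular zero rays. Let $z_n\ne0$ be the zeros of $E$ in $\Sigma$, with counting function $n(r)$ and exponent of convergence $\lambda$. An estimate in $\Sigma$ will be said to hold \textit{weakly} if it holds for large $z$ on closed subsectors containing no zero ray, and also for the area mean of the modulus over $\Sigma\cap\{r<|z|<2r\}$.

With $W$ the Weierstrass primary factor of genus $\lfloor\lambda/\kappa\rfloor$, we have
\begin{equation}\label{rep}
\log|E(z)|=\re Q(z^\kappa)+\sum_n\log\left|\frac{W(z^\kappa/z_n^\kappa)}{W(z^\kappa/\overline{z_n^\kappa})}\right|+p(z),
\end{equation}
where $Q$ is a polynomial. If $\Sigma=\C$, the denominators are omitted, $p$ is $0$ or $\log|z|$, and this is Hadamard's theorem. For a sector, $p$ is the Poisson integral of the boundary values of $\log|E|$, and the first term vanishes on $\partial\Sigma$. Indeed, subtracting the last two terms from $\log|E|$ leaves a harmonic function of polynomial growth with zero boundary values. In both cases the sum is weakly $O(|z|^{\lambda+\varepsilon})$ and $p$ is weakly $O(\log|z|)$.

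\begin{lem}\label{pos}
If $\Sigma$ contains a zero ray, then $\lambda>0$.
\end{lem}
\textit{Proof.} Suppose that $\lambda=0$. By $(*)$, $\re Q(z^\kappa)$ is constant on each zero ray in $\Sigma$. If $\Sigma$ is a sector, the sum in (\ref{rep}) is $\log|b|$ for a Blaschke product $b$, and $b'(z_n)=O(1/|z_n|)$. Regularity gives $p(z_n)-\log|z_n|\to-\infty$. Hence $E'(z_n)\to0$, which is false.

Now let $\Sigma=\C$. Then $E=\Pi e^Q$, where $\Pi$ has order $0$ and $|\Pi'(z_n)|\ge c$. By the $\cos\pi\rho$ theorem, $\Pi\to\infty$ on a sequence of circles, so $1/\Pi$ is the sum of its principal parts. Thus
\begin{equation}\label{pf}
|1/\Pi(z)|\le C/|z|+C\sum_n|z-z_n|^{-1}.
\end{equation}
Let $r_k$ maximise $n(r)r^{-1/k}$ on $[k,\infty)$, and put $N_k=n(r_k)$. Then
$$\sum_{|z_n|>r_k}r_k/|z_n|=o(N_k).$$
Let $t_k$ be the largest $t\le r_k$ such that $B(t)\ge0$ for some zero ray; we may assume that this ray is fixed. Then $t_k\to\infty$, and at most $2q$ zeros have $t_k<|z_n|\le r_k$. So the counting measures of the points $z_n/t_k$, divided by $N_k$, tend to a probability measure $\mu$ on the closed unit disc.

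For suitable constants $c_k$, the functions $N_k^{-1}\log|R(t_kz)/t_k|-c_k$ now tend to
$$v(z)=\frac12\int\log|(z-w)(\bar z-w)|\,d\mu(w).$$
By (\ref{pf}), $t_k/\Pi(t_kz)=O(N_k)$ off the zero rays. Hence either $c_k\to+\infty$, or $c_k\to c_\infty\in\R$ and $v+c_\infty\ge0$. Lemma \ref{lim}(b) gives $t_k^2B(t_kz)/N_k^2\to-v_z^2$ near $1$. But $2v_z(x)=\int\re(x-w)^{-1}d\mu(w)\ge1/(2x)$ for $x>1$. So $B(t_k)<0$ for large $k$, a contradiction.
\done

\begin{lem}\label{peak}
If $\lambda>0$, there exist $r_k\to\infty$ and $N_k=r_k^{\lambda+o(1)}$ such that
\begin{equation}\label{uk}
\log|E(r_kz)|=N_ku_k(z)+\re\sum_{\sigma\ge\lambda}c_{k,\sigma}z^\sigma\quad\hbox{on }\Sigma.
\end{equation}
The last term is a finite sum vanishing on $\partial\Sigma$. The $c_{k,\sigma}$ with $\sigma>\lambda$ are the coefficients of $Q(r_k^\kappa z^\kappa)$, and $c_{k,\lambda}=O(r_k^{\lambda+\varepsilon})$. For each small $\varepsilon>0$, uniformly for $r_k|z|\ge r_0$,
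\begin{equation}\label{gr}
n(r_k|z|)/N_k+|u_k(z)|=O(|z|^{\lambda-\varepsilon}+|z|^{\lambda+\varepsilon})\quad\hbox{weakly}.
\end{equation}
The $u_k$ tend to a subharmonic function $u$ whose Riesz measure charges at least one zero ray; call such rays dense. For a dense ray there are bounded real $b_k$ with
\begin{equation}\label{vk}
N_k^{-1}\log|R(r_kz)|=\tfrac12(u_k(z)+u_k(\bar z))+b_k\re z^\lambda,
\end{equation}
and these functions tend to a limit $v$ which is not harmonic.
\end{lem}
\textit{Proof.} Take a proximate order \cite[Chapter I]{Le} with $n(r)\le Cr^{\lambda(r)}$, and $r_k$ with $N_k=n(r_k)\sim r_k^{\lambda(r_k)}$. This gives (\ref{gr}) for $n$. If $\lambda/\kappa$ is an integer, lower by one the genus of those factors in (\ref{rep}) with $|z_n|\le r_k$; this alters only the coefficient of $z^\lambda$. Let $N_ku_k$ consist of the resulting sum, $p$, and the terms of $Q$ with exponent less than $\lambda$. The usual estimates for primary factors give (\ref{gr}), and hence convergence. By (\ref{gr}), at least $N_k/2$ zeros satisfy $cr_k<|z_n|\le r_k$, so a dense ray exists.

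On a dense ray the last term of (\ref{uk}) must have coefficients $O(N_k)$. Otherwise, dividing $\log|R(r_kz)|$ by the largest of them would give a limit $\pm\re z^\sigma$, and by $(*)$ the ray would not be dense. This proves (\ref{vk}).
\done

The last lemma of this section recognises case (i). For non-constant $h$ define the meromorphic function
\begin{equation}\label{V}
V=(B-\tfrac12S_h)/h'^2 .
\end{equation}

\begin{lem}\label{exc}
Suppose that $h=P(g)$ and $B=g'^2+\frac12S_g$ on some disc, where $P$ is a non-constant polynomial with $P'\not\equiv\pm2$. Then conclusion (i) of Theorem \ref{main} holds.
\end{lem}
\textit{Proof.} The chain rule gives $V=(1-\frac12S_P(g))/P'(g)^2$. Suppose that $E/E^*$ has a zero or pole $z_0$. As $z\to z_0$, the products of $(z-z_0)^2$ with $B$, $S_h$ and $h'^2$ tend to $3/16$, $1/2$ and $-1/4$, so that $V\to1/4$. But on continuation along a path to $z_0$, both $h$ and $g$ tend to infinity. So $V$ tends to $0$, or to $1/P'^2\ne1/4$ if $P$ is linear. This is a contradiction.

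Thus $h$ is a polynomial, $g$ is algebraic, and $R$ is entire with $R'^2=\pm1$ at its zeros. At a zero $z_0$ with $R'^2=-1$, (\ref{B}) gives $(z-z_0)^2B\to1/2$. However, the Puiseux series of $g$ shows that this limit is either infinite or $(1-\nu^2)/4$ with $\nu>0$. Hence $B$ is entire.

Consequently $e^{2ig}$, a quotient of solutions of $y''+By=0$, is meromorphic and locally univalent in the plane. Since $g$ is algebraic, it must be linear. So $B$ is a constant, which is positive because $R$ has infinitely many real zeros, and $R=\eta^{-1}s_\tau(\eta z+\beta)$.
\done

\section{Proof of Theorem \ref{main}}

Suppose first that $E$ is symmetric in every zero ray. Reflection in any one of them permutes the others, so they are equally spaced. Lemma \ref{end} and (\ref{rep}) give (\ref{asy}), in the weak sense, with a real polynomial $P$. Its degree $n$ is positive since $E$ is transcendental.

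The limit of $r^{-nq/2}\log|E(rz)|$ is subharmonic and even across each zero ray. At $\arg z=0$ this forces the leading coefficient of $P$ to be positive, and at $\arg z=2\pi/q$ it then forces $n$ to be odd. The limit has positive mean on circles, so $\lambda(E)=\rho=nq/2$.

By (\ref{bl}), $T(r,A)=2m(r,1/E)+O(\log r)$. If $n=1$, this is $O(\log r)$ on a sequence $r\to\infty$, although $A$ is transcendental. So $n=2k+1\ge3$, the limit takes negative values, and $\rho(A)=\rho$.

There are $q(k+1)$ sectors in which $E$ is exponentially large, separated by rays on which $E(z)/z$ is bounded. Any further tract of $E(z)/z$ over $\infty$ would have angular measure tending to $0$, which is impossible for finite order. Proposition \ref{known}(C) now completes (ii).
\vspace{.1in}

Assume from now on that $E$ is not symmetric in some zero ray; it must be shown that (i) holds. If $E$ is symmetric in no zero ray, let $\Sigma=\C$. Otherwise the zero rays in which $E$ is symmetric divide the plane into sectors which are mirror images of one another, and $\Sigma$ will be one of these. Then $\Sigma$ contains zero rays, and $E$ is symmetric in none of them. By Lemmas \ref{end} and \ref{pos}, $0<\lambda\le\rho$.

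\subsection{The case $\lambda=\rho$}

Apply Lemma \ref{peak}. The last term of (\ref{uk}) is now $\re(c_kz^\rho)$. For a dense ray, $h_k(z)=h(r_kz)$ satisfies $h_k'=O(N_k^{1+\varepsilon})$. So Lemmas \ref{lim} and \ref{arith}, applied to $R_k(z)=R(r_kz)/r_k$, give integers $m_k,l_k$ with
\begin{equation}\label{lin}
h_k=m_kg_k+\pi l_k+O(e^{-cN_k})
\end{equation}
near some $x_0>0$.

\begin{lem}\label{alt}
For each dense ray one of the following holds.\\
(I) $m_k=m\in\{0,\pm2\}$, and $N_k^{-1}\log|E(r_kz)|$ satisfies (\ref{gr}) in the whole plane. Its limit vanishes on the ray and is non-negative for $|\arg z|\le\pi/\rho$.\\
(II) Either $m_k=m\notin\{0,\pm2\}$ or $|m_k|\to\infty$. The sector $|\arg z|<\pi/\rho$ lies in $\Sigma$ and contains no other dense ray, and $v=2a|\im z^\rho|$ there, with $a>0$.
\end{lem}
\textit{Proof.} Suppose that $|c_k|/N_k\to\infty$. By (\ref{vk}), $\re(c_kz^\rho)=o(|c_k|)$ at fixed points of all dense rays, and it vanishes on $\partial\Sigma$. So the angles between these rays are multiples of $\pi/\rho$. Also $h_k'/|c_k|\to\pm\rho z^{\rho-1}$. Hence $|m_k|\to\infty$ and $g'=a\rho z^{\rho-1}$, by (\ref{lin}). Since $v$ tends to $0$ at the origin by (\ref{gr}), (II) holds.

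Otherwise absorb $\re(c_kz^\rho)$ into $N_ku_k$. By symmetry, $u=\lim N_k^{-1}\log|E(r_kz)|$ exists on $\C\setminus\{0\}$. For each dense ray $m_k=m$ is constant, and $u=v-\im h_\infty$ near the ray, where $h_\infty=h_\infty^*$ is analytic and $h_\infty'=mg'$ near $x_0$. If $m=0$, then $u=v$, and $u_z^2$ is analytic across the ray by Lemma \ref{lim}(c). If $m\ne0$, then $v-(2/m)\im h_\infty$ is constant above the ray. The constant is $0$ by (\ref{gr}), so $u=0$ on the ray.

Cut $\Sigma\setminus\{0\}$ along the dense rays with $m\ne0$. On each piece, $(zu_z)^2$ is analytic, and it is real on any boundary ray. It is $O(|z|^{2\rho-2\varepsilon}+|z|^{2\rho+2\varepsilon})$, because $|u_z|$ is subharmonic and its means are controlled by those of $|u|$. Reflection and a Laurent expansion show that $(zu_z)^2$ is a constant multiple of $z^{2\rho}$. So $u$ is homogeneous of degree $\rho$.

On a dense ray $v$ is constant near $x_0$. Therefore $v=2a|\im z^\rho|$ near the ray, with $a>0$, while $u=a(2\mp m)|\im z^\rho|$ just above and below it. In particular $u$ vanishes on all dense rays, as it does on $\partial\Sigma$. If $m\notin\{0,\pm2\}$, no such ray can occur within an angle $\pi/\rho$, and (II) holds.

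If $m\in\{0,\pm2\}$, write $u=r^\rho H(\theta)$. Then $H''+\rho^2H\ge0$, $H(0)=0$ and $H'(0-)\le0\le H'(0+)$. This gives $H\ge0$ on $[-\pi/\rho,\pi/\rho]$, which is (I).
\done

Fix a dense ray. Set $\Psi=A-A^*$ in case (I) and $\Psi=h'^5V'$ in case (II). Then
\begin{equation}\label{small}
\Psi(r_kz)=O(e^{-cN_k})
\end{equation}
on a small disc centred at $x_0e^{i\varepsilon}$.

In case (II) this holds since (\ref{lin}) and Lemma \ref{lim}(d) give $V(r_kz)=m_k^{-2}+O(e^{-cN_k})$. If $m=0$, it follows from (\ref{bl}), because on this disc $E(r_kz)$ is large and $E/E^*=1+O(e^{-cN_k})$.

If $m=\pm2$, evaluate (\ref{lin}) at zeros where $g_k+\omega_k\in\pi\Z$, with $\tau_k=\cot\omega_k$. This gives $2\omega_k\in\pi\Z+O(e^{-cN_k})$. Since $v(x_0)=0$, (\ref{s}) shows that $\log|i-\tau_k|=o(N_k)$, and so $\tau_k=O(e^{-cN_k})$. Up to sign and factors $1+O(e^{-cN_k})$, the rescaled functions $E$ and $E^*$ therefore equal $s_0(g_k)e^{\pm2ig_k}/g_k'$. These two functions have modulus at least $c/N_k$ on the disc and have the same coefficient $4g_k'^2+\frac12S_{g_k}$. This proves (\ref{small}).

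Choose $\delta_1\in(\pi/2\rho,\pi/\rho)$ so that $\arg z=\pm\delta_1$ are not zero rays. Put $\gamma=\pi/2\delta_1<\rho$ and $r=x_0r_k$. If $\Psi\not\equiv0$, Carleman's formula \cite{GO} yields
\begin{align*}
-r^{-\gamma}\int_{-\delta_1}^{\delta_1}\log|\Psi(re^{i\theta})|\cos\gamma\theta\,d\theta
&\le C\sum|w|^{-\gamma}\\
&\quad+C\sum_\pm\int_{r_0}^r\log^+|\Psi(te^{\pm i\delta_1})|\frac{dt}{t^{\gamma+1}}+C,
\end{align*}
where $w$ runs over the poles of $\Psi$ in the sector with $r_0<|w|<r$.

There are no poles in case (I). In case (II), $\Psi$ is a differential polynomial in $B$ and $h'$. Its poles have bounded multiplicity, and those of large modulus come from zero rays which are not dense. By (\ref{gr}) the first sum is $o(N_kr^{-\gamma})$.

Apart from logarithmic derivatives, $\log^+|\Psi|$ is bounded by a multiple of $\log^+|1/E|+\log^+|1/E^*|$ in case (I), and of $\log^+|1/R|$ in case (II). The corresponding limits $u$ and $v$ are non-negative in the sector. So, by (\ref{gr}) and dominated convergence, the right side is $o(N_kr^{-\gamma})$, as is the contribution of $\log^+|\Psi|$ to the left side. This contradicts (\ref{small}). Hence $\Psi\equiv0$.

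In case (I) we get $A=A^*$, so $U^*=T\circ U$ for a M\"obius map $T$, and $E/E^*=UT'(U)/T(U)$. Since $U$ has infinite order, this rational function of $U$ is constant. The constant is $1$, as $E'$ is real at the positive zeros. Thus $E$ is symmetric in the ray, contrary to the choice of $\Sigma$.

In case (II), $V$ is a constant equal to $m_k^{-2}+O(e^{-cN_k})$. As $m_k=O(N_k)$, this excludes $|m_k|\to\infty$. So $V=m^{-2}$, and Lemma \ref{exc} with $g=h/m$ gives (i).

\subsection{The case $\lambda<\rho$}

Since $\Sigma$ and its mirror images fill the plane, (\ref{rep}) shows that, weakly in $\Sigma$,
\begin{equation}\label{top}
\log|E(z)|=\re(b_0z^\rho)+O(|z|^{\rho-\varepsilon}),\qquad b_0\ne0.
\end{equation}
By $(*)$ the leading term vanishes on each zero ray in $\Sigma$. For each such ray, therefore, $h(z)\sim bz^\rho$ in $S$, with $b\in\R\setminus\{0\}$.

Say that the ray has \textit{type} $d$ if $d\ge2$ and the following holds. There are a real polynomial $P$ of degree $d$, a branch $g=P^{-1}(h)\sim az^{\rho/d}$ with $a>0$, and constants $\tau\in\R$, $\delta_0>0$, such that
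\begin{equation}\label{type}
R=\frac{s_{\tau_t}(g_t)}{g_t'},\quad g_t=g_t^*,\quad |g_t-g|+|\tau_t-\tau|\le e^{-ct^{\rho/d}}\quad\hbox{on }|z-t|<\delta_0t,
\end{equation}
for all $t$ in a geometric progression of ratio $1+\delta_0/2$.

Such a ray is regular, and on it $\log|E(x)|-(1-\rho/d)\log x$ is bounded in mean over $[r,2r]$. By (\ref{s}), above and below the ray respectively,
\begin{equation}\label{side}
\log R=\mp2ig-\log g'+{\rm const}+O(e^{-c|z|^{\rho/d}}).
\end{equation}
By the two constants theorem, (\ref{side}) holds on closed subsectors of any adjacent sector free of zero rays of $E$ and $E^*$.

\begin{lem}\label{prop}
Every zero ray in $\Sigma$ has some type $d\ge2$.
\end{lem}
\textit{Proof.} Suppose not, and cut $\Sigma$ along the rays which have a type. Apply Lemmas \ref{pos} and \ref{peak} to a piece containing a zero ray. Let $\mu\in(0,\rho)$ be the exponent of convergence for this piece, and take a dense ray in it. It suffices to show that this ray has a type.

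Lemma \ref{arith} gives $h(r_kz)=P_k(g_k)+O(e^{-cN_k})$ on a disc, with $\deg P_k\le\rho/\mu$. Add multiples of $\pi$ to $g_k$ so that $g_k/N_k\to g_\infty$. Then $r_k^{-\rho}P_k(N_k\zeta)$ tends to a polynomial $P_\infty$, of degree $d\le\rho/\mu$, with $P_\infty(g_\infty)=bz^\rho$.

The equation $v=2\im g_\infty+{\rm const}$ continues $g_\infty$ to $0<\arg z<\delta$. By Lemma \ref{lim}(c), $g_\infty'^2=-v_z^2$ is analytic across the positive axis. It has no zeros there, since $P_\infty'(g_\infty)g_\infty'=b\rho z^{\rho-1}$. So $g_\infty$ is real and increasing on the whole axis, and $g_\infty\sim az^{\rho/d}$ with $a>0$. By (\ref{gr}), $\rho/d\le\mu$. Hence $d=\rho/\mu\ge2$.

Replace $r_k$ and $N_k$ by $K_kr_k$ and $aK_k^\mu N_k$, where $K_k\to\infty$ slowly. We may then assume that $v=2|\im z^\mu|$, and repeat the argument with $x_0=1$ and $g_\infty=z^\mu$. Now $\deg P_k=d$ and $P_\infty=b\zeta^d$. Hence a branch $G_k=P_k^{-1}(h)$ is analytic on $S\cap\{|z|>r_k/4\}$, and equals $(1+o(1))N_k(z/r_k)^\mu$ uniformly there as $k\to\infty$.

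Let $\delta_0$ and $2c_0$ be a small radius and the constant furnished by Lemma \ref{arith} for this $v$ on $1/2<|z|<2$, with $x_0=1$. For $t\ge r_k$ put $M=N_k(t/r_k)^\mu$, so that $t^{\mu/2}\le M\le t^{2\mu}$. Call $t$ \textit{good for} $k$ if
$$R=s_{\tau_t}(g_t)/g_t',\quad g_t=g_t^*,\quad|g_t-G_k|\le e^{-c_0M}\quad\hbox{on }|z-t|<\delta_0t.$$
Then $r_k$ is good for large $k$. We claim that, for large $k$, if $t$ is good then so is $t'=(1+\delta_0/2)t$. It is enough to check this for an arbitrary sequence of good points $t=t_k$.

The values of $h$ at consecutive zeros differ by at least $\pi$. So zeros near $t$ are at least $ct^{1-\rho}$ apart, and $|\tau_t|\le t^C$. Consider
$$Y(z)=\frac d{dz}\left(\log R(tz)+2iG_k(tz)+\log G_k'(tz)\right).$$
It is $O(t^C)$ for $1/3<|z|<3$, $0<\arg z<\delta$, $\im z>1/M$. By (\ref{s}), it is $O(e^{-cM})$ on a fixed disc just above $1$. In a slightly smaller truncated sector, the two constants theorem gives $|Y|\le t^Ce^{-cM\im z}$. Integration shows that
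$$\log|R(tz)|=2\im G_k(tz)+O(\log t)\quad\hbox{for }\im z\ge M^{-1/2}.$$
In the strip $|\im z|<M^{-1/2}$ we have $\log|R(tz)|\le t^C$, and away from its ends these have harmonic measure $O(e^{-c\sqrt M})$. So $\log|R(tz)|\le O(M)$ there too. It follows that $M^{-1}\log|R(tz)|\to2|\im z^\mu|$ in $L^1_{loc}$.

Lemmas \ref{lim} and \ref{arith} now apply at $t'$, giving $g_{t'}$ and a polynomial $\tilde P_k$. Add a multiple of $\pi$ to $g_{t'}$ so that it agrees with $g_t$ at those zeros in both discs where $R'=1$. At such a zero $g_t=\pi n$. The numbers $h$, $P_k(\pi n)$ and $\tilde P_k(\pi n)$ lie in $\pi\Z$ and differ by $o(1)$, so they are equal. Thus $\tilde P_k=P_k$, and the estimate of Lemma \ref{arith} shows that $t'$ is good.

Fix a large $k$, and take $P=P_k$ and $g=G_k$. All the points $r_k(1+\delta_0/2)^n$ are good. On overlapping discs, (\ref{s}) gives $(i-\tau_{t'})/(i-\tau_t)=1+O(e^{-ct^\mu})$, so $\tau_t$ converges at the rate required in (\ref{type}).
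\done

\begin{lem}\label{same}
We have $\Sigma=\C$, and all zero rays have the same type $d=\rho/\lambda$. On at least one side of each zero ray, the next one is at an angle at least $\pi/\lambda$.
\end{lem}
\textit{Proof.} Near a boundary ray of $\Sigma$, (\ref{top}) and symmetry give $r^{-\rho}\log|E(rz)|\to c|\im z^\rho|$. By Lemma \ref{lim}(d), the zeros $\phi(\pi n)$ of Lemma \ref{end} near $x$ have spacing comparable to $x^{1-\rho}$. By Koebe's theorem $\phi'$ is comparable to this spacing. So on each zero ray $\log|E|=(1-\rho/d)\log r+O(1)$ in mean, where we put $d=1$ on $\partial\Sigma$.

Let $\ell(\theta)$ interpolate these numbers $1-\rho/d$ linearly between zero rays. The function $\ell(\theta)\log r$ is harmonic between consecutive zero rays, and (\ref{rep}) applies there with $p=\ell(\theta)\log r+O(1)$. Differentiation gives, on closed subsectors,
\begin{equation}\label{exp}
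z\frac{E'(z)}{E(z)}=z\frac d{dz}Q(z^\kappa)-i\ell'(\theta)\log z+O(1),
\end{equation}
with $Q$ and $\kappa$ depending on the sector.

Call a finite linear combination of real powers of $z$ a power sum. Just above a zero ray in $\Sigma$, (\ref{exp}) shows that $zR'/R$ is a power sum plus
$$-\tfrac i2(\ell'(0+)-\ell'(0-))\log z+O(1).$$
It also shows that $h$ is a power sum plus $O(\log^2|z|)$. Since $d\ge2$, $g=P^{-1}(h)$ is then a power sum plus $O(1)$. By (\ref{side}), so is $zR'/R$. Hence $\ell'(0+)=\ell'(0-)$.

Thus $\ell$ is linear across $\Sigma$. It is periodic or has equal end values, so it is constant. Since $d\ge2$ inside $\Sigma$, there can be no boundary rays, and all the types agree. By (\ref{type}), $\lambda=\rho/d$.

Finally, $zR'/R\sim-2ia\lambda z^\lambda$ above a zero ray. So $Q(z^\kappa)$ contains the power $z^\lambda$ for one of the two adjacent sectors, and $\kappa\le\lambda$ for that sector.
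\done

The main remaining difficulty is that the next zero ray on the other side might be close.

\begin{lem}\label{wide}
There is no zero ray with $0<|\arg z|<\pi/\lambda$.
\end{lem}
\textit{Proof.} Replacing $E$ by $E^*$ if necessary, assume that there is none with $0<\arg z<\pi/\lambda$. Let $P,g,a,\tau$ belong to the positive axis. We approximate $g$ by functions which are analytic in all directions, working on the Riemann surface of the logarithm.

\textit{Step 1: a system of equations.} Since $\Sigma=\C$, the order $\rho$ is an integer and $\log E\sim ibz^\rho$ off the zero rays. These rays are among the \textit{walls} $\arg z\in(\pi/\rho)\Z$, which divide the surface into \textit{chambers}. Let $D_0$ be the chamber $0<\arg z<\pi/\rho$.

The reflections $T_j$ in the zero rays generate a finite group $\Gamma$. Put $E^T(z)=E(Tz)$ and $\epsilon(T)=1$ if $T\in\Gamma$ is a rotation, and $E^T(z)=\overline{E(Tz)}$ and $\epsilon(T)=-1$ otherwise. The product $\prod_T(E^T)^{\epsilon(T)}$ has finitely many zeros and poles, because the factors for $T$ and $T_jT$ have the same order at $z$ when $Tz$ lies on the $j$th ray. So
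$$H=\frac1{|\Gamma|}\sum_TX_T,\qquad X_T=\epsilon(T)\log E^T,$$
defined first in $D_0$, is a polynomial plus a multiple of the logarithm of a rational function. Both $H$ and the $X_T$ are asymptotic to $ibz^\rho$.

Write $f\approx\tilde f$ on a sector if $f-\tilde f=O(e^{-c|z|^\lambda})$ on each closed subsector. For analytic functions of polynomial growth, this relation spreads from any subsector to the whole sector, by the two constants theorem.

For $\nu=(T,j)$ consider the wall, with argument in $[0,2\pi)$, which $T$ maps to the $j$th ray. Let $P_j$ be the polynomial belonging to that ray. Transferring (\ref{Rh}) and (\ref{side}) by $T$ gives a function $g_\nu$, analytic across the wall and asymptotic to a non-zero multiple of $z^\lambda$, such that on either side
\begin{equation}\label{rel}
\begin{split}
X_T&\approx iP_j(g_\nu)\mp2ig_\nu-\epsilon(T)\log g_\nu'+{\rm const},\\
X_T+X_{T_jT}&=2iP_j(g_\nu)+{\rm const}.
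\end{split}
\end{equation}

Say that a function in a chamber \textit{continues} to a function in the next if they are $\approx$, on the respective sides, to one analytic function of polynomial growth on a sector about the wall. Continuation is unique up to $\approx$, and so preserves relations such as (\ref{rel}).

Each $X_T$ continues from any chamber across any number $n$ of walls, keeping its leading term. To see this, use induction on $n$. Across the first wall, $X_T$ continues either analytically or, by (\ref{rel}), to $X_T\pm4ig_\nu+{\rm const}$. By the second line of (\ref{rel}), $g_\nu$ continues as far as $X_T$ and $X_{T_jT}$ do, also keeping its leading term. This completes the induction.

Continue every $g_\nu$ and every relation (\ref{rel}) to $D_0$, and let ${\bf g}=(g_\nu)$ be the resulting vector. Call an expression \textit{minor} if it is a linear combination of $1$, the $g_\nu$ and the $\log g_\nu'$. The continuation of $X_T$ differs from $X_T$ itself by a minor expression. So in $D_0$, up to $\approx$, both $X_T$ and $X_{T_jT}$ differ from $iP_j(g_\nu)$ by minor expressions. As the $T_j$ generate $\Gamma$, the same is true of all the $X_{T'}$, and hence of their mean $H$. Thus, with minor expressions $\Lambda_\nu$ and suitable branches,
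$${\bf g}\approx\mathcal T{\bf g}\quad\hbox{in }D_0,\qquad(\mathcal T{\bf f})_\nu=P_j^{-1}(-iH+\Lambda_\nu({\bf f})).$$

\textit{Step 2: iteration.} Put ${\bf f}_0=(P_j^{-1}(-iH))_\nu$ and ${\bf f}_{n+1}=\mathcal T{\bf f}_n$. Since $d\ge2$, we have $|P_j'|\ge c|z|^\lambda$ at the points concerned. So on every sector ${\bf f}_1-{\bf f}_0=O(1)$ and ${\bf f}_2-{\bf f}_1=O(|z|^{-\lambda})$. Likewise ${\bf g}-{\bf f}_1=O(|z|^{-\lambda})$ on closed subsectors of $D_0$.

If ${\bf f}$ and $\tilde{\bf f}$ are ${\bf f}_1+o(1)$ on the disc $|w-z|\le|z|^{1-\lambda}$, then Cauchy's estimate, applied to the logarithmic terms, gives
$$|\mathcal T{\bf f}-\mathcal T\tilde{\bf f}|(z)\le C|z|^{-\lambda}\max_{|w-z|\le|z|^{1-\lambda}}|{\bf f}-\tilde{\bf f}|(w).$$
Take $n=\lfloor r^\lambda/\sqrt{\log r}\rfloor$. For $|z|$ comparable to $r$, the sum of $n$ such radii is $o(r)$, while $r^{-\lambda}\log(Cr^{-\lambda})^n\to-\infty$. Hence, for each compact subset $K$ of the surface and large $r$, the iterate ${\bf f}_n$ is analytic and equals ${\bf f}_1+o(1)$ on $rK$. Further, $|{\bf f}_n-{\bf g}|\le e^{-c|z|^\lambda}$ on the part of $rK$ in a fixed closed subsector of $D_0$, with $c$ independent of $K$.

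Let $G_r$ be the component of ${\bf f}_n$ corresponding to $g$. Then $r^{-\lambda}G_r(rz)\to az^\lambda$. By the two constants theorem, $|G_r-g|\le e^{-c|z|^\lambda}$ also holds on the part of $rK$ in a fixed sector about the positive axis, with a smaller $c$ still independent of $K$.

\textit{Step 3: comparison.} Consider
$$F_r=Ee^{-iP(G_r)}-\frac{s_\tau(G_r)}{G_r'},\qquad w_r(z)=r^{-\lambda}\log|F_r(rz)|.$$
By (\ref{type}) and Step 2, $\limsup w_r(z)\le-c|z|^\lambda$ on a thin sector about the positive axis.

The continuation of $\log E$ from $D_0$ is exponentially close to
$$iP(G_r)-2iG_r-\log G_r'+{\rm const}$$
on sets $rK$. This holds first in $D_0$, and then, by the two constants theorem, in each successive chamber and sector about a wall. In a chamber, $\log E$ differs from this continuation by a constant and a sum of terms $\pm4ig_\nu$, one for each zero ray crossed. Near a zero ray, (\ref{type}) shows that $\log|E|$ is at most the larger of the real parts of the expressions for the two sides, plus $O(1)$.

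Consequently, locally uniformly on $|\arg z|<2\pi/\lambda$, $\limsup w_r$ is bounded above by a continuous function which is homogeneous of degree $\lambda$. On $0\le\arg z\le\pi/\lambda$ this function may be taken to be $2a\im z^\lambda$, since no zero ray has been crossed.

Suppose that some sequence $w_r$ has a subharmonic limit $w\not\equiv-\infty$. In the variable $\zeta=z^\lambda$, we have $w\le C|\zeta|$ in the upper half-plane, $w\le0$ on the negative axis and $w\le-c|\zeta|$ on the positive axis. As in Carlson's theorem, Carleman's formula shows that this is impossible.

So $w_r\to-\infty$ locally uniformly on $|\arg z|<2\pi/\lambda$. But at a zero of $E$ with $|z|=r$ on a ray with $0<|\arg z|<\pi/\lambda$, the value $F_r=-s_\tau(G_r)/G_r'$ would be exponentially large.
\done

By Lemma \ref{wide}, the functions $R$, $h$ and $g=P^{-1}(h)$ are analytic for large $z$ in $|\arg z|\le3\pi/4\lambda$. By (\ref{type}) and (\ref{side}), $B-g'^2-\frac12S_g$ has polynomial growth there and is $O(e^{-cx^\lambda})$ on the positive axis. The opening of the sector exceeds $\pi/\lambda$, so this function vanishes identically, by the Phragm\'en-Lindel\"of principle. Lemma \ref{exc} gives (i), and Theorem \ref{main} is proved.
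\done

\section{Bank-Laine functions with zeros on equally spaced rays}

To prove Theorem \ref{ex}, we modify the one-sided examples of \cite{BER} by a change of angles like that in \cite[Section 4]{L3}.

Fix $q,k\in\N$. By \cite[Theorem 1.3]{BER} there is a real, locally univalent meromorphic function $U_1$ with the following properties. Its zeros and poles are real, infinite in number and bounded below, and $U_1/U_1'$ has finite order. Its inverse has $k+1$ singularities over $\C\setminus\{0\}$ and infinitely many over $0$ or $\infty$.

Normalise $U_1$ so that the least of its zeros and poles is a zero at $0$, with $U_1'(0)>0$. On $H^+$ there is then a branch $\psi=\log U_1$ such that $\im\psi=\pi$ on the negative axis, while $\im\psi$ is alternately $0$ and $\pi$ on the positive axis.

As in Lemma \ref{end}, the branch of $U_1^{-1}$ fixing $0$ cannot be continued along every ray in $H^+$. So there is a simple path $\gamma$ from $0$ to infinity in $H^+$ on which $\im\psi$ is a constant $\beta\in(0,\pi)$. Choose increasing homeomorphisms $l_0,l_1$ of $\R$, each with finitely many linear pieces, such that
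$$l_0(0)=0,\qquad l_0(\pi)=\pi,\qquad l_0(\beta)=l_1(\beta)=\frac\pi{2q},\qquad l_1(\pi)=\frac\pi q.$$
Set $Z=\exp(\re\psi+il_j(\im\psi))$, with $j=0$ between the positive axis and $\gamma$, and $j=1$ on the other side of $\gamma$. Then $Z$ is quasiregular and locally injective on $H^+$. It equals $U_1$ on the positive axis, has argument $\pi/q$ on the negative axis, and maps a half-neighbourhood of $0$ injectively onto a sector of angle $\pi/q$.

Put $Y(z)=Z(z^q)$ for $0\le\arg z\le\pi/q$, and extend $Y$ to the plane by
$$Y(\bar z)=\overline{Y(z)},\qquad Y(e^{2\pi i/q}z)=e^{2\pi i/q}Y(z).$$
The result is quasimeromorphic and locally injective, also at $0$, and $|Y(z)|=|U_1(z^q)|$.

Write $Y=U\circ\chi$, where $U$ is meromorphic and $\chi$ is quasiconformal and fixes $0$, $1$ and $\infty$ \cite{LV}. By uniqueness, $\chi$ commutes with complex conjugation and satisfies $\chi(e^{2\pi i/q}z)=\epsilon\chi(z)$ for a constant $\epsilon$. Here $\epsilon=e^{2\pi i/q}$, since $\chi$ preserves cyclic order. Thus $U$ is real and locally univalent. The zeros of the Bank-Laine function $E=U/U'$ lie on the rays $\arg z=2\pi j/q$, with infinitely many on each.

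Since $U_1/U_1'$ has finite order, $U_1$ is a quotient of canonical products of finite order multiplied by $e^f$, where $f$ is entire of finite order. Hence $\log^+\log^+|Y|\le n^C$ on a circle $|z|=t_n\in[n,n+1]$ for each large $n$. Also $|z|^{1/C}\le|\chi(z)|\le|z|^C$ for large $z$, so the zeros and poles of $U$ have finite exponent of convergence.

Multiply $U$ by the canonical product over its poles, and apply the maximum principle inside the images of these circles. This gives $\log T(r,U)=O(r^C)$. By the lemma of the logarithmic derivative, $E$ has finite order, and therefore so has $A$.

The asymptotic paths of $Y$ correspond to those of $U_1$ under $z\mapsto z^q$ and the reflections, because $l_0,l_1$ are homeomorphisms which agree at $\beta$. A singularity of $U_1^{-1}$ whose tracts contain a tail of the negative axis gives $q$ singularities of $Y^{-1}$. All the others occur in conjugate pairs, and each pair gives $2q$. So $U^{-1}$ has exactly $q(k+1)$ singularities over $\C\setminus\{0\}$, and infinitely many in all.

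The last fact shows that $A$ is not a polynomial. Since $E$ is real, case (ii) of Theorem \ref{main} applies, and the number of singularities identifies the integer there as $k$.
\done

\end{document}
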